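\documentclass[reqno]{amsart}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Prescribing Relative Growth in Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct subgroups of hyperbolic groups with an exactly prescribed number of elements of each length. We deduce that every non-abelian free group has an infinitely generated subgroup with rational cogrowth series, which disproves a conjecture of Darbinyan, Grigorchuk and Shaikh. We also deduce that rational relative growth does not imply quasiconvexity, even for free subgroups of finite rank. Up to free factors, rationality for finitely generated subgroups turns out to be equivalent to decidability of the membership problem. Finally, we show that the growth rates of finitely generated subgroups of hyperbolic groups are precisely the lower semicomputable numbers $\lambda\ge1$.
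\end{abstract}

\maketitle

\section{Introduction and Results}

Let $G$ be a hyperbolic group with a fixed finite symmetric generating set, and let $W_n$ be the sphere of radius $n$ about the identity. The relative growth series of a subgroup $H$ is
\[
\sum_{n=0}^\infty \#(W_n\cap H)z^n .
\]
If $H$ is quasiconvex then this series is rational, by work of Cannon \cite{can} and of Gersten and Short \cite{gs} (see \cite[Section 2]{dfw}). It is natural to ask whether the converse holds.

There is some evidence that it should. In a free group with its standard generators, the series is called the cogrowth series, and quasiconvex means finitely generated. Here Grigorchuk \cite{gri} proved rationality for finitely generated subgroups, and Kouksov \cite{kou} showed that it fails for all non-trivial normal subgroups of infinite index. Darbinyan, Grigorchuk and Shaikh \cite[Section 1]{dgs} conjectured that the cogrowth series is rational if and only if the subgroup is finitely generated. For a general non-elementary hyperbolic group, Cantrell and Sharp \cite{cs} proved that if $G/H\cong\mathbb Z^\nu$, $\nu\ge1$, then $\#(W_n\cap H)$ is asymptotic to $C\lambda^nn^{-\nu/2}$ along an arithmetic progression. This rules out rationality.

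We show that the converse fails, both in free groups and for finitely generated subgroups of hyperbolic groups. The reason is that relative growth can be prescribed exactly.

\begin{theorem}\label{main}
Let $(a_n)_{n\ge0}$ be a sequence of even integers such that $a_n=C\lambda^n+O(\mu^n)$, where $C>0$ and $\lambda>\mu\ge1$. Let $p\ge\lambda^{20}$ be prime. Then there are integers $N>k\ge0$ such that
\[
R(z)=1+\sum_{n=N}^\infty a_{n-k}z^n
\]
has the following properties.
\begin{enumerate}
\item[(i)] It is the cogrowth series of an infinitely generated subgroup of the free group of rank $p$.
\item[(ii)] If $(a_n)$ is computable, then there are a torsion-free hyperbolic group $G$, a finite symmetric generating set for $G$, and a free subgroup $H<G$ of finite rank which is not quasiconvex and has relative growth series $R$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Every free group of finite rank at least two has an infinitely generated subgroup with rational cogrowth series. There is a hyperbolic group containing a non-quasiconvex free subgroup of finite rank whose relative growth series, for a suitable generating set, is rational.
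\end{corollary}

\begin{proof}
Let $\sum a_nz^n=2/(1-z-z^d)$. The denominator has a unique zero $1/\lambda$ of least modulus. This zero is simple and positive, and $1<\lambda^{20}\le2$ for large $d$. Apply Theorem \ref{main} with $p=2$. Adding further free generators does not change a cogrowth series.
\end{proof}

Rationality does have one consequence for a finitely generated subgroup: it makes the membership problem decidable. Our second result says that, up to free factors, there are no others.

\begin{theorem}\label{stable}
Let $H$ be a finitely generated subgroup of a hyperbolic group $G$. The following are equivalent.
\begin{enumerate}
\item[(i)] The membership problem for $H$ in $G$ is decidable.
\item[(ii)] There are a hyperbolic group $G'$, a finitely generated subgroup $H'<G'$ and a finite symmetric generating set of $G*G'$ for which $H*H'$ has rational relative growth series.
\end{enumerate}
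\end{theorem}

This applies, for example, to the fibre subgroup of a closed fibred hyperbolic $3$-manifold group, whose own series is never rational by \cite{cs}.

Our third result concerns the growth rate
\[
\lambda_H=\limsup_{n\to\infty}\big(\#\{g\in H:|g|\le n\}\big)^{1/n}.
\]
This is an algebraic integer when $H$ is quasiconvex. The growth rates of arbitrary subgroups of a non-elementary hyperbolic group contain an interval, by work of Coulon, Louvaris, Wise and Yehuda \cite{clwy}. We determine which numbers arise from finitely generated subgroups. Recall that a real number is \emph{lower semicomputable} if it is the supremum of a computable sequence of rationals.

\begin{theorem}\label{rates}
A real number $\lambda\ge1$ is the growth rate of a finitely generated subgroup of some hyperbolic group, for some finite symmetric generating set, if and only if it is lower semicomputable. The subgroup may be taken to be free.
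\end{theorem}

In particular, these growth rates may be transcendental, or not even computable. The statement is analogous to Hochman and Meyerovitch's description of the entropies of multidimensional shifts of finite type \cite{hm}.

\begin{remark}
Evenness is necessary in Theorem \ref{main}, since inversion pairs off the non-trivial elements of a torsion-free group. Some computability hypothesis is needed in (ii), since only countably many series arise there. The generating sets in our theorems are part of the construction. We do not decide whether rationality for \emph{every} generating set implies quasiconvexity.
\end{remark}

Relative growth up to coarse equivalence has been studied by Davis and Olshanskii \cite{do}, and there are many constructions of distorted subgroups of hyperbolic groups; see \cite{rips,dr1,dr2}. Rationality calls for exact counting. Our strategy is greedy: at stage $n$ we add as many generators of length $n$ as are needed to reach the target. There are two obstacles.

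\noindent(i) Products of earlier generators might already exceed the target. We choose generators whose prefixes and suffixes are jointly equidistributed. This makes the growth series a M\"obius function of the series which counts the generators, and a residue calculation then shows that the target is never exceeded.

\noindent(ii) The procedure gives infinitely many generators. We produce them from finitely many by simulating a machine in a small cancellation group, using long filler words as in Rips's construction \cite{rips}. The machine itself contributes elements to the subgroup. We arrange that these are sparse enough for the argument in (i) to survive. By Kleene's recursion theorem, the machine can count them and correct for them.

\section{Preliminaries}

Our graphs have oriented edges labelled by letters, and an edge traversed backwards reads the inverse letter. A graph is \emph{folded} if distinct edges with the same label never have the same origin or the same terminus. In a folded graph a word labels at most one path from a given vertex.

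\subsection{A supply of generators}
Fix a prime $p$ and an alphabet $A$ indexed by $\mathbb F_p$. Let $F(A)$ be the free group on $A$. We regard the set $A^*$ of positive words as a labelled tree, rooted at the empty word $o$.

For an integer $i=\sum i_jp^j$ written in base $p$, put $f_i=\sum i_jX^j\in\mathbb F_p[X]$. Let $n\ge100$ and write $n=10m+r$ with $0\le r<10$. For $rp^m\le i<(r+1)p^m$, let $u\in A^{2m}$ list the first $2m$ coefficients of $f_i$ in ascending powers of $X$. Let $v\in A^{2m+1}$ list the first $2m+1$ coefficients in ascending powers of $X-1$. Take the lexicographically first reduced word
\[
w=uw'v^{-1}
\]
of length $n$ in which $w'$ begins with a letter of $A^{-1}$ and ends with a letter of $A$. Let $\mathcal W_n$ be the set of these $p^m$ words, ordered by $i$.

\begin{definition}
A \emph{selection} is a sequence of integers $(x_n)_{n\ge100}$ with $0\le x_n\le\#\mathcal W_n$. The first $x_n$ words of $\mathcal W_n$ are said to be \emph{selected}. We write $L<F(A)$ for the subgroup generated by all selected words, and put
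\[
x(z)=2\sum_n x_nz^n .
\]
\end{definition}

The choice of $u$ and $v$ is borrowed from Faure's low discrepancy sequences \cite{faure}. It has the following effect.

\begin{lemma}\label{equi}
Let $u_0,v_0\in A^*$ have lengths at most $2m$ and $2m+1$ respectively. The number of selected words of length $n$ for which $u_0$ is a prefix of $u$ and $v_0$ is a prefix of $v$ differs from $x_np^{-|u_0|-|v_0|}$ by at most $2$.
\end{lemma}

\begin{proof}
Put $j=|u_0|+|v_0|$. The conditions specify the residue of $f_i$ modulo $X^{|u_0|}(X-1)^{|v_0|}$. Each residue occurs exactly once as $i$ runs over a block $[lp^j,(l+1)p^j)$. An interval of integers consists of whole blocks and at most two partial ones.
\end{proof}

Form a graph $Y^+$ from the tree $A^*$ by attaching, for each $w\in\bigcup_n\mathcal W_n$, an arc labelled $w'$ from $u$ to $v$. We call this arc the \emph{bridge} of $w$. Since $i<10p^m\le p^{2m}$, either of $u$, $v$ determines $w$. Also $|u|$ is even and $|v|$ is odd. Hence each vertex of $A^*$ meets at most one bridge, and $Y^+$ is folded.

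The word $w$ labels a loop at $o$. Its $\lceil |w|/2\rceil$-th edge is called the \emph{gate} of $w$. The gate lies on the bridge, at distance at least $0.3|w|-2$ from both ends. Deleting all gates leaves a spanning tree $T$, whose leaves are the ends of the gates. These ends have depths $\lceil|w|/2\rceil-1$ and $\lfloor|w|/2\rfloor$, which differ by at most one. So depth in $T$ agrees with distance from $o$ in $Y^+$. We write $|y|$ for the distance from $o$ to any point $y$ of $Y^+$.

After a reduced path passes through a gate, its next edge decreases the depth. Thus a geodesic from $o$ can use a gate only as its last edge. This gives the following.

\begin{lemma}\label{gate}
A reduced loop at $o$ in $Y^+$ which uses the gate of $w$ has length at least $|w|$. Equality holds only for $w^{\pm1}$.
\end{lemma}

Given a selection, let $Y$ be the union of $T$ and the gates of the selected words. Then $L=\pi_1(Y,o)$, and the selected words form a free basis of $L$.

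\subsection{Small cancellation}
Let $\Gamma$ be a group generated by a finite alphabet, which is divided into \emph{short} and \emph{long} letters. Give these weights $1$ and $K$ respectively, where $K>100$. For each long letter $b$, adjoin generators $b_1,\dots,b_K$ and the relation $b=b_1\cdots b_K$. The resulting group $\Gamma_K$ is the free product of $\Gamma$ and a free group of finite rank. We generate it by the short letters, the new letters and their inverses. Its Cayley graph is a tree of subdivided copies of the Cayley graph of $\Gamma$, joined at cut points. Hence the word length of $g\in\Gamma$ in $\Gamma_K$ is the least weight of a word representing $g$.

For each $g\in\Gamma$, call the lexicographically first representative of least weight \emph{normal}. Subwords of normal words are normal. We apply adjectives for words to paths through their labels.

Now suppose that $\Gamma$ has a finite $C'(1/100)$ presentation in which each relator has more than $100$ letters, has at most one short letter, and is not a proper power. Then $\Gamma$ and $\Gamma_K$ are torsion-free and hyperbolic. We count cyclic permutations and inverses of relators as relators, and we measure fractions of a relator in letters. A reduced word is \emph{tame} if none of its subwords is more than two thirds of a relator. Normal words are tame.

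We use the following theorem of McCammond and Wise \cite[Theorem 9.4]{mw}: a reduced disc diagram over a $C(6)$ presentation is a point, a single cell or a ladder, or else it has at least three spurs or shells. A shell is a cell bounded by an arc of the boundary path and at most three pieces. A ladder is a chain of cells and edges in which only consecutive members meet, and it has a spur or a shell at each end.

\begin{lemma}\label{ladder}
If tame words $u,v$ are equal in $\Gamma$, then they label the two sides of a point, a cell or a ladder. Each cell meets each side in an arc which is more than a quarter of its boundary.
\end{lemma}

\begin{proof}
Take a reduced diagram for $uv^{-1}$. By tameness, the outer path of a spur or shell has one of the two junctions of $u$ and $v$ in its interior. So there are at most two spurs or shells, and the first claim follows. Each cell is bounded by an arc of $u$, an arc of $v$ and at most two pieces, and $1-\frac23-\frac2{100}>\frac14$.
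\end{proof}

\begin{lemma}\label{glue}
\textup{(i)} A reduced word in the short letters is the only tame word representing its element.

\textup{(ii)} Let $uav$ be a reduced word in which the letter $a$ and any letters adjacent to it are short. If $u$ and $v$ are normal then so is $uav$.
\end{lemma}

\begin{proof}
No relator contains two short letters. So the words in (i) and (ii) are tame, and in (i) the diagram of Lemma \ref{ladder} has no cells. In (ii), compare $uav$ with its normal form. The edge $a$ lies in no cell of the ladder. Hence the normal form is $u'av'$ with $u'=u$ and $v'=v$ in $\Gamma$. Since $u'$ and $v'$ are normal, these are equalities of words.
\end{proof}

\section{Construction of the Subgroups}

Fix a standard numbering of programs which print integers. Program $e$ defines a selection: whenever it prints $n\ge100$, the first unselected word of $\mathcal W_n$, if there is one, is selected. We construct a group $\Gamma$, depending only on $p$, and for each $e$ a finitely generated subgroup $H_e<\Gamma$ containing $L$. The letters of $A$ will be short and all other letters will be long.

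Call a finite family of positive words of a common length $\Lambda\ge10^4$ \emph{non-repeating} if no word of length $\lfloor\Lambda/1000\rfloor$ occurs in two different positions in the family. Over an alphabet with at least two letters, such families exist with any prescribed size and any prescribed first and last letters. Indeed, a random choice works for large $\Lambda$.

\subsection{The telescope}
Let $A'=\{a':a\in A\}$ be a copy of $A$, let $t$ be a new letter, and put $B=A'\cup\{t\}$. Choose a non-repeating family of words $\phi(b)$ over $A'$, indexed by $b\in A\cup A'$, such that $\phi(a)$ and $\phi(a')$ both begin and end with $a'$. The first relations of $\Gamma$ are
\begin{equation}\label{rel1}
t^{-1}bt=\phi(b),\qquad b\in A\cup A'.
\end{equation}

Make $\mathcal T=Y\times[0,\infty)$ into a labelled $2$-complex as follows. At each integer level $l\ge0$, subdivide each $a$-edge of $Y$ so that it reads $\phi^l(a)$. Join each vertex $(y,l)$ to $(y,l+1)$ by a $t$-edge. The $2$-cells then read the relators (\ref{rel1}). Each level uses only one of the alphabets $A$, $A'$, so the condition on first and last letters makes the $1$-skeleton folded. We identify $Y$ with level $0$. Define $\mathcal T^+\supset\mathcal T$ in the same way, starting from $Y^+$.

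For a selected word $w$, let $l(w)$ be the least $l\ge|w|$ such that program $e$ selects $w$ within $l$ steps. Let $Z_e\subset\mathcal T$ be the union of the ray $\{o\}\times[0,\infty)$ and, for each selected $w$, the image of the loop $w$ in level $l(w)$. This is a connected folded graph labelled by $B$. Its fundamental group has a basis consisting of one loop for each selected word. Hence
\begin{equation}\label{iso}
\pi_1(Z_e,o)\to\pi_1(\mathcal T,o)=L\quad\text{is an isomorphism.}
\end{equation}

Each level of $Z_e$ is finite and can be computed from $e$. Number the vertices of $Z_e$ by $0,1,2,\dots$, level by level. Given $e$, $n$ and $b\in B$, we can decide whether a $b$-edge leaves vertex $n$ and, if so, compute its terminus $n\cdot b$. The same holds for edges entering $n$.

\subsection{The machine}
A counter machine has finitely many states and finitely many counters, which hold non-negative integers. In a non-halting state it performs one of two kinds of instruction. Either it increments a counter and changes state, or it tests a counter, decrements it if it is positive, and changes state according to the outcome. Such machines compute all computable functions \cite{minsky}.

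For each $b\in B$ we may therefore fix a deterministic counter machine, independent of $e$, with the following behaviour. Started with counters $(n,e,0,\dots,0)$, it halts in an accepting state with counters $(n\cdot b,e,0,\dots,0)$ if $n\cdot b$ is defined. Otherwise it halts in a rejecting state with counters $(n,e,0,\dots,0)$. We take the state sets of these machines to be disjoint. Encode counter values $(c_1,c_2,c_3,\dots)$ by $2^{c_1}3^{c_2}5^{c_3}\cdots$, and let $\rho$ be one further prime, which will record time.

Introduce letters $\mathsf s$ and $\mathsf u$, a letter $\mathsf m_q$ for each prime $q$ in use (including $\rho$), and a letter $\mathsf r_\sigma$ for each state $\sigma$. Start with the graph on $\{0,1,2,\dots\}$ which has $\mathsf s$-edges $n\to n+1$, an $\mathsf m_q$-loop at $0$ for each $q$, and a $\mathsf u$-loop at $3^e$. A \emph{rule} $\mathsf y\Leftarrow\omega$ says that the ends of every path labelled $\omega$ are to be joined by a $\mathsf y$-edge. The word $\omega$ need not be reduced. Close the graph under the following rules.
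\begin{enumerate}
\item $\mathsf m_q\Leftarrow\mathsf s^{-1}\mathsf m_q\mathsf s^q$ and $\mathsf u\Leftarrow\mathsf m_2^{-1}\mathsf u\mathsf m_2$.
\item $\mathsf r_\sigma\Leftarrow\mathsf u$, for each initial state $\sigma$.
\item $\mathsf r_{\sigma'}\Leftarrow\mathsf m_\rho^{-1}\mathsf r_\sigma\omega\mathsf m_\rho$, for each transition $\sigma\to\sigma'$. If $q$ is the prime of the counter concerned, then $\omega=\mathsf m_q$ for an increment and $\omega=\mathsf m_q^{-1}$ for a decrement. For a test which finds zero, there is one rule for each word $\omega=\mathsf s^{-i}\mathsf m_q^{-1}\mathsf m_q\mathsf s^i$ with $0<i<q$.
\item $\mathsf r_\sigma\Leftarrow\mathsf m_\rho\mathsf r_\sigma\mathsf m_\rho^{-1}$ and $b\Leftarrow\mathsf u\mathsf r_\sigma$, where $\sigma$ is the accepting state of the machine for $b$.
\end{enumerate}

\begin{lemma}\label{machine}
The resulting graph is folded, and its $B$-edges form a copy of $Z_e$ under $n\mapsto[n]:=2^n3^e$. Every edge is either initial or is produced by exactly one application of a rule, and no application produces an initial edge. The edges at a given vertex can be computed from $e$ and the vertex.
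\end{lemma}

\begin{proof}
Rules (1) give the $\mathsf m_q$-edges $n\to qn$ and the $\mathsf u$-loops at the vertices $[n]$. The word $\mathsf s^{-i}\mathsf m_q^{-1}\mathsf m_q\mathsf s^i$ labels a loop at each vertex congruent to $i$ modulo $q$, and labels no other path.

By induction, rules (2) and (3) give exactly one edge for each machine, input $n$ and time $j$ up to the halting time. If the state at that time is $\sigma$ and the counters have code $c$, it is the $\mathsf r_\sigma$-edge $\rho^j[n]\to\rho^jc$. If the run accepts at time $j_0$, then rules (4) give the edges $\rho^j[n]\to\rho^j[n\cdot b]$ for $0\le j<j_0$, followed by the $b$-edge $[n]\to[n\cdot b]$. This lists all applications of the rules, and they produce distinct new edges.

The origin of an $\mathsf r_\sigma$-edge determines $j$ and $n$. Its terminus determines $j$ and a configuration of the machine, hence the final configuration. This determines $n$, because $Z_e$ is folded. So the graph is folded.

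Outgoing $\mathsf r_\sigma$-edges are found by running the machine. For an incoming edge of type (2) or (3) at $\rho^jc$, the input $n$ exceeds the first counter of $c$ by at most $j$, so a finite search suffices. For one of type (4), we find $n$ from the edges of $Z_e$. The other edges are clearly computable.
\end{proof}

Now add loops labelled by two new letters $\mathsf j_1,\mathsf j_2$ at every vertex. The remaining relations of $\Gamma$ are
\begin{equation}\label{rel2}
\mathsf s\mathsf j_i\mathsf s^{-1}=J_i\quad(i=1,2),\qquad
\mathsf y=\big\langle(\omega\omega^{-1})^{10}\omega\big\rangle\quad\text{for each rule }\mathsf y\Leftarrow\omega .
\end{equation}
The brackets mean that a \emph{filler word} is inserted before, between and after the letters of the unreduced word. All the filler words, together with $J_1$ and $J_2$, are chosen to form one non-repeating family over $\{\mathsf j_1,\mathsf j_2\}$.

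Within each of the sets (\ref{rel1}) and (\ref{rel2}), a piece has at most $2\Lambda/1000+3$ letters and a relator has more than $\Lambda$, where $\Lambda$ is the length used for that set. A piece shared by the two sets is a single letter. So the presentation satisfies the hypotheses of Section 2.2.

Attach $2$-cells to the graph for the first two relations of (\ref{rel2}) at each vertex, and one $2$-cell for each application of a rule. Call the result $M_e$. By Lemma \ref{machine}, $M_e$ is built from a ray with finitely many loops by repeatedly adding a new edge together with a $2$-cell which runs over that edge once. Therefore $\pi_1(M_e)$ is free of finite rank.

\subsection{The subgroup}
Put $\Omega_e=M_e\cup_{Z_e}\mathcal T$. All edges labelled by $A\cup B$ lie in $\mathcal T$, and all others lie in $M_e$, so the $1$-skeleton is folded. Let $H_e$ be the image of $\pi_1(\Omega_e,o)$ in $\Gamma$. The next proof uses a familiar local convexity argument; compare \cite{mw2}.

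\begin{proposition}\label{convex}
A tame word represents an element of $H_e$ if and only if it labels a loop at $o$ in $\Omega_e$. The group $H_e$ is free of finite rank and is not quasiconvex in $\Gamma_K$.
\end{proposition}

\begin{proof}
We claim that a path in $\Omega_e$ reading more than a quarter of a relator extends to the boundary path of a $2$-cell reading that relator. Since the graph is folded, it is enough to find such a cell containing some subpath in the correct position.

For (\ref{rel1}), the path reads at least $\Lambda/10$ consecutive letters of $\phi(b)^{\pm1}$, within a single level $l\ge1$. That level is a union of arcs labelled by words of the family $\phi$, and at least $\Lambda/20$ of these letters lie in one arc. By non-repetition, this arc reads $\phi(b)$ in the correct position. It lies on a cell between levels $l-1$ and $l$, as required. For $\mathsf s\mathsf j_i\mathsf s^{-1}=J_i$, the path reads a letter of $J_i$ at a vertex of $M_e$, and there is a cell based at every such vertex. For the relator of a rule, the path reads a whole copy of $\omega^{\pm1}$ with its fillers. Fillers label loops, so this exhibits an application of the rule, and hence a cell. The claim follows.

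By the claim, every loop at $o$ is homotopic to a tame loop. Let $u$ be its label, and let $v$ be a tame word equal to $u$ in $\Gamma$. The claim also lets us map each cell of the diagram in Lemma \ref{ladder} to $\Omega_e$, extending the given map on $u$. The arc shared by consecutive cells starts on $u$, so these maps agree by foldedness. Thus $v$ labels a homotopic loop. This proves the first assertion. Taking $v$ empty shows that $\pi_1(\Omega_e)\to\Gamma$ is injective. By (\ref{iso}) and van Kampen's theorem, $H_e\cong\pi_1(\Omega_e)\cong\pi_1(M_e)$.

Finally, $\mathsf s^n\mathsf j_1\mathsf s^{-n}$ labels a loop at $o$. It contains no quarter of a relator, so it is normal by Lemma \ref{ladder}. No non-zero power of $\mathsf s$ labels a loop, so the cosets $H_e\mathsf s^n$ are distinct. Hence these geodesics do not stay within a bounded distance of $H_e$.
\end{proof}

The purpose of the telescope is to keep $M_e$ far from the deep vertices of $Y$. Define $\eta(y,l)=\max(0,|y|-l)$ on the vertices of $\mathcal T^+$, and $\eta=0$ on those of $M_e$. The definitions agree on $Z_e$, because $l(w)\ge|w|$. The function $\eta$ changes by at most one along any edge.

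\begin{lemma}\label{far}
A non-empty normal path of long edges in $\Omega_e$ joining vertices $y,y'$ of $Y$ has at least $|y|+|y'|$ edges.
\end{lemma}

\begin{proof}
If the path lay in $\mathcal T$, it would be homotopic to a reduced path in $Y$, contrary to Lemma \ref{glue}(i). So it visits $M_e$, where $\eta=0$.
\end{proof}

The selection made by program $e$ need not be computable. Nevertheless, its future behaviour affects the count at length $n$ only in the obvious way.

\begin{lemma}\label{causal}
There is an algorithm which, given $e$, $K$, $n\ge100$ and the terms $x_j$, $j<n$, of the selection made by program $e$, computes an integer $b_n\ge0$ such that, in $\Gamma_K$,
\[
\#(W_n\cap H_e)=b_n+2x_n .
\]
\end{lemma}

\begin{proof}
Let $\Omega^+=M_e\cup_{Z_e}\mathcal T^+$. We obtain $\Omega_e$ from $\Omega^+$ by deleting the open strips over the unselected gates. By Lemma \ref{machine}, we can trace any word through $\Omega^+$. Since $\Gamma$ has solvable word problem, we can list the normal loops of weight $n$ at $o$. Discard the loops $w^{\pm1}$ with $w\in\mathcal W_n$, and all loops which enter the strip of an unselected word shorter than $n$. Let $b_n$ count the rest. By Proposition \ref{convex}, it suffices to show that they all lie in $\Omega_e$.

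Suppose that one of them enters the strip of an unselected word $w$ with $|w|\ge n$. No vertex of $Z_e$ lies over the open bridge of $w$. Let $\theta(y)$ be the distance from $y\in Y^+$ to the complement of this open bridge, and put
\[
\eta'(y,l)=\max\big\{\eta(y,l),\ \min(|y|,2\theta(y))\big\}.
\]
This vanishes on $Z_e$, so it extends by zero to $M_e$. It changes by at most $2$ along a long edge. It equals $|y|$ on level $0$, so it changes by at most $1$ along a short edge. Over the gate of $w$ we have $2\theta\ge0.6|w|-4\ge|w|/2$, so $\eta'\ge|w|/2-1$ there.

If the loop had a long edge, its weight would therefore be at least $(|w|-2)+(K-2)>n$. So it lies in $Y^+$. By Lemma \ref{gate} it is $w^{\pm1}$ with $|w|=n$, and this loop was discarded.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\lambda>1$ and a prime $p\ge\lambda^{20}$, so that $\#\mathcal W_n\ge\lambda^n$. Let $N\ge100$ be large and set $K=N+1$. Call a selection \emph{admissible} if $x_n=0$ for $n<N$ and $x_n\le\lambda^n$ for all $n$. Implied constants below are independent of $N$, the selection and $e$.

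Given an admissible selection, let $h(z)$ denote either the relative growth series of $L$ in $F(A)$ or, if the selection is made by program $e$, that of $H_e$ in $\Gamma_K$. In both cases $h$ has no terms of degree $1,\dots,N-1$, by Lemma \ref{gate} and Proposition \ref{convex}. Write
\[
\mathcal A=\{z\in\mathbb C:\lambda^{-1.1}<|z|<\lambda^{-0.9}\}.
\]

\begin{proposition}\label{mobius}
There is $c_0>0$ such that the following holds for all large $N$ and all admissible selections. There are holomorphic functions $\alpha,\beta,\gamma$ on $\mathcal A$, real on the real axis, with
\begin{equation}\label{bounds}
\alpha=1+O(\lambda^{-N/50}),\qquad\beta=1+O(\lambda^{-N/50}),\qquad\gamma=O(1),
\end{equation}
such that, whenever $z\in\mathcal A$ and $x(|z|)\le c_0$, the series $h(z)$ converges and
\begin{equation}\label{formula}
h(z)=\alpha(z)+\frac{\beta(z)x(z)}{1-\gamma(z)x(z)} .
\end{equation}
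\end{proposition}

The functions $\alpha,\beta,\gamma$ depend on the selection and on $e$, but only the uniform bounds will matter. We give the proof for $H_e$. For $L$, replace $\Omega_e$ by $Y$, so that there are no long edges.

Say that a path makes a \emph{crossing} when it traverses a gate and the preceding and following edges are both short. Let $\mathcal L$ consist of $o$ and the leaves of $T$. For $y,y'\in\mathcal L$, a \emph{connector} from $y$ to $y'$ is a normal path between them with no crossing, which begins with an edge of $T$ if $y$ is a leaf and ends with an edge of $T$ if $y'$ is a leaf. Put
\[
\kappa_q(y,y')=\sum z^{\,\mathrm{weight}-|y|-|y'|},\qquad\kappa=\sum_{q\ge0}\kappa_q ,
\]
where the first sum is over connectors from $y$ to $y'$ with exactly $q$ long edges.

Cutting a normal loop at $o$ at its crossings gives a sequence of connectors. Conversely, connectors joined by gates form a normal path, by Lemma \ref{glue}(ii). For an oriented gate $\tau$ of $Y$ from $\tau^-$ to $\tau^+$, let $\ell(\tau)=|\tau^-|+|\tau^+|+1$, the length of the corresponding word. Proposition \ref{convex} now gives
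\begin{equation}\label{renewal}
h(z)=\sum_{r\ge0}\ \sum_{\tau_1,\dots,\tau_r}\kappa(o,\tau_1^-)\,z^{\ell(\tau_1)}\,\kappa(\tau_1^+,\tau_2^-)\cdots z^{\ell(\tau_r)}\,\kappa(\tau_r^+,o),
\end{equation}
where the term $r=0$ is $\kappa(o,o)$.

Write $y|_d$ for the ancestor of $y$ at depth $d$ in $T$, with $y|_d=y$ if $|y|\le d$.

\begin{lemma}\label{noise}
There is $\Theta$, depending only on $p$, such that for $q\ge1$ the function $\kappa_q(y,y')$ is a sum of at most $\Theta^q$ monomials $z^j$ with $j\ge Nq$. It depends only on $y|_{q+2}$ and $y'|_{q+2}$.
\end{lemma}

\begin{proof}
Split a connector into maximal runs of long edges and of short edges. The ends of the long runs lie in $Y$, and their depths have sum at most $q$, by Lemma \ref{far}. So the initial and final short runs together have at least $|y|+|y'|-q$ edges. The exponent of $z$ is therefore at least $Kq-q=Nq$.

A short run can contain a gate only as its first or last edge, and the rest of it is a geodesic of $T$. So its length is at most $4$ more than the sum of the depths of its ends. Let $d=q+2$. If $y$ is a leaf of depth greater than $d$, the initial run follows $T$ to a vertex of depth at most $q+1$. It therefore passes through $y|_d$ and then its parent. The same holds at the other end.

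Trim the segments $[y,y|_d]$ and $[y'|_d,y']$ from the connector. What remains is a normal path from $y|_d$ to $y'|_d$ with $q$ long edges and no crossing, which uses the edge to the parent at each end other than $o$. By Lemma \ref{glue}(ii), every such path extends to a connector from $y$ to $y'$. Its exponent is the weight of the trimmed path minus the depths of $y|_d$ and $y'|_d$. This proves the last assertion.

The trimmed path has at most $q+(q+2d)+4(q+1)\le16q$ edges. It is determined by its label, and the alphabet depends only on $p$. This gives $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mobius}]
Consider the Hilbert space with orthonormal basis $\{\delta_v\}$, indexed by the vertices of $A^*$ and the leaves of $T$. We use $\top$ for the transpose, without conjugation. Put $\psi(o)=\delta_o$. For a leaf $y$ whose half of the bridge is attached at $u\in A^*$, put
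\[
\psi(y)=z^{-|u|}\delta_y+\sum_{v\text{ a prefix of }u}z^{-|v|}\delta_v .
\]

We first express $\kappa$ in terms of $\psi$. A connector without long edges is a geodesic of $T$. So $\kappa_0(y,y')=z^{-2j}$, where $j$ is the depth of the last common ancestor, except that $\kappa_0(y,y)=0$ for a leaf $y$. Let $D$ be the diagonal operator with entry $1$ at $o$, entry $1-z^2$ at the other vertices of $A^*$, and entry $-1$ at the leaves. A telescoping sum gives
\[
\kappa_0(y,y')=\psi(y)^\top D\psi(y').
\]

For $q\ge1$ and $d=q+2$, the map $y\mapsto y|_d$ divides $\mathcal L$ into at most $2p^d$ classes. A class consists of the leaves below some $v\in A^d$, or of a single leaf $y$ attached at some $u$ with $|u|<d$, or of $o$ alone. Its indicator function is $f^\top\psi(\cdot)$, where $f$ is respectively
\[
z^d\delta_v,\qquad z^{|u|}\delta_y,\qquad\delta_o-z\sum_{a\in A}\delta_a .
\]
In each case $\|f\|\le p$. By Lemma \ref{noise}, we have $\kappa_q(y,y')=\psi(y)^\top Q_q\psi(y')$, where $Q_q$ is a polynomial in $z$ with real operator coefficients and $\|Q_q\|\le4p^{2q+6}\Theta^q|z|^{Nq}$. Thus, for large $N$ and uniformly on $\mathcal A$,
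\[
\kappa(y,y')=\psi(y)^\top Q\psi(y'),\qquad Q=D+\sum_{q\ge1}Q_q=D+O(\lambda^{-0.9N}).
\]

We next treat the gates. Put
\[
P_n=z^n\sum_{\ell(\tau)=n}\psi(\tau^-)\psi(\tau^+)^\top,\qquad
\xi=\sum_{v\in A^*}(pz)^{-|v|}\delta_v,\qquad E_n=P_n-2x_nz^n\xi\xi^\top .
\]
Let $m=\lfloor n/10\rfloor$. On $\mathcal A$ we have $p|z|^2\ge\lambda^{17}$. So $\|\xi\|=O(1)$, and the part of $\xi$ beyond depth $2m$ has norm $O(\lambda^{-17m})$.

Consider the sum of $\psi(\tau^-)\psi(\tau^+)^\top$ over the $x_n$ gates oriented along their words. The other orientation gives the transpose. Split this matrix into $O(n^2)$ blocks according to the depths of the two indices, with the leaves forming one extra row and column of blocks. In a block involving leaves, different gates contribute to different entries. Its Hilbert--Schmidt norm is therefore at most $|z|^{-4m-1}\sqrt{x_n}$.

In the block of depths $i\le2m$ and $j\le2m+1$, subtract the corresponding block of $x_n\xi\xi^\top$. The entries become $z^{-i-j}$ times the discrepancies of Lemma \ref{equi}. These discrepancies have absolute values at most $2$, and the absolute values have sum at most $2x_n$. So this block has Hilbert--Schmidt norm at most $2|z|^{-4m-1}\sqrt{x_n}$. Altogether,
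\[
\|E_n\|=O\big(n^2\lambda^{n/2}|z|^{n-4m}+\lambda^n|z|^n\lambda^{-17m}\big)=O(n^2\lambda^{-n/25}).
\]
Hence $E=\sum_{n\ge N}E_n$ is holomorphic on $\mathcal A$ and $\|E\|=O(\lambda^{-N/50})$.

Suppose that $x(|z|)\le c_0$, where $c_0$ is small and $N$ is large. Then $P=\sum P_n=x\xi\xi^\top+E$ converges, and all its partial sums have norm less than $1/(2\|Q\|)$. For positive $z$, restrict (\ref{renewal}) to gates of bounded length and let the bound tend to infinity. Monotone convergence gives
\[
h(z)=\delta_o^\top Q(I-PQ)^{-1}\delta_o<\infty .
\]
The same identity for complex $z$ follows by dominated convergence.

Put $\widetilde Q=Q(I-EQ)^{-1}=D+O(\lambda^{-N/50})$. Then $Q(I-PQ)^{-1}=\widetilde Q(I-x\xi\xi^\top\widetilde Q)^{-1}$. Summing the geometric series gives (\ref{formula}), with
\[
\alpha=\delta_o^\top\widetilde Q\delta_o,\qquad
\beta=(\delta_o^\top\widetilde Q\xi)(\xi^\top\widetilde Q\delta_o),\qquad
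\gamma=\xi^\top\widetilde Q\xi .
\]
Since $\delta_o^\top D\delta_o=\delta_o^\top D\xi=1$, the bounds (\ref{bounds}) hold.
\end{proof}

Now let $(a_n)$ be as in Theorem \ref{main}. Set $k=\lceil3\log_\lambda N\rceil$ and $c=C\lambda^{-k}$, so that $c$ is comparable to $N^{-3}$. For large $N$ we have $0<a_{n-k}\le\lambda^n$ for all $n\ge N$. The next lemma shows that the greedy procedure never exceeds its target.

\begin{lemma}\label{positive}
The following holds for all large $N$. Let $n\ge N$, and take an admissible selection with $x_j=0$ for $j\ge n$. If $h$ and $R$ agree in all degrees less than $n$, then the coefficient of $z^n$ in $R-h$ is positive.
\end{lemma}

\begin{proof}
We use the variable $\zeta=\lambda z$. Write $\epsilon=\vartheta^N$, where $\vartheta<1$ is a constant sufficiently close to $1$. Put $V=R-\alpha$ and $r_0=\lambda^{-1/20}$. By the hypothesis on $(a_n)$, the function $V$ continues meromorphically to $\lambda^{-1/10}<|\zeta|\le1+2/N$, where
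\begin{equation}\label{V}
V=\frac{c\zeta^N}{1-\zeta}+O(\epsilon)
\end{equation}
with a holomorphic error term.

On the annulus $\lambda^{-3/40}\le|\zeta|\le\lambda^{-1/40}$, both $x(|z|)$ and $V$ are $O(\epsilon)$. So (\ref{formula}) applies there, and it rearranges to
\[
R-h=U\cdot\Big(\frac{V}{\beta+\gamma V}-x\Big),\qquad U=\frac{\beta+\gamma V}{1-\gamma x}=1+O(\epsilon).
\]
Split the Laurent series of $\log U$ into positive and non-positive powers, and exponentiate. This gives a Wiener--Hopf factorisation $U=U_+U_-$ with real coefficients. The factor $U_+$ is holomorphic and non-zero on $|\zeta|\le r_0$, and $U_+(0)=1$. The factor $U_-$ involves only non-positive powers of $\zeta$, and $U_-=1+O(\epsilon)$ on $|\zeta|\ge r_0$ by Cauchy's estimates. On $|\zeta|=r_0$ we have
\[
\frac{R-h}{U_+}=\frac{U_-V}{\beta+\gamma V}-U_-x .
\]
Since $R-h$ vanishes to order $n$, the left side has the same coefficient of $\zeta^n$ as $R-h$. The series $U_-x$ has no term of degree $n$, since $x$ is a polynomial of smaller degree. We must therefore show that the coefficient of $\zeta^n$ in $\Xi/\Delta$ is positive, where
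\[
\Xi=(1-\zeta)U_-V=c\zeta^N+O(\epsilon),\qquad
\Delta=(1-\zeta)(\beta+\gamma V)=1-\zeta+O(c).
\]
By (\ref{bounds}) and (\ref{V}), these functions are holomorphic on $r_0\le|\zeta|\le1+2/N$ and the estimates hold there.

Apply Rouch\'e's theorem on $|\zeta-1|\le1/N$. It shows that $\Delta$ has exactly one zero $\zeta_1$ in this disc, and the estimate for $\Delta$ excludes zeros in the rest of the annulus. This zero is real by symmetry, and $\zeta_1=1+O(c)$. Cauchy's estimate gives $\Delta'(\zeta_1)=-1+O(cN)$. Hence there is a real number $c_1=c(1+O(cN))$ for which
\[
\Psi=\frac\Xi\Delta-\frac{c_1\zeta^N}{\zeta_1-\zeta}
\]
is holomorphic on the annulus. On $|\zeta|=1+1/N$, both terms of $\Psi$ have the form $(1+O(cN))\,c\zeta^N/(1-\zeta)$. So $\Psi=O(c^2N^2)=O(c/N)$ on that circle. The required coefficient is therefore
\[
c_1\zeta_1^{N-1}\zeta_1^{-n}+O\Big(\frac cN\Big(1+\frac1N\Big)^{-n}\Big).
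\]
We have $c_1\zeta_1^{N-1}=c(1+O(cN))$ and $0<\zeta_1<1+1/N$. So the coefficient is positive once $N$ is large, independently of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$ large enough for the results above.

(i) We choose $x_N,x_{N+1},\dots$ in turn. Suppose that the subgroup generated by the words selected so far, all shorter than $n$, has a series which agrees with $R$ in degrees less than $n$. Let $b_n$ be its number of elements of length $n$. This number is even, and $b_n<a_{n-k}$ by Lemma \ref{positive}. Put $x_n=(a_{n-k}-b_n)/2$, so that $1\le x_n\le\lambda^n$. By Lemma \ref{gate}, selecting these words adds exactly $2x_n$ elements of length $n$ and no shorter ones. The induction continues, and the final subgroup $L$ has series $R$. It has an infinite free basis.

(ii) By Kleene's recursion theorem \cite[Chapter 11]{rogers}, a program may make use of its own number. So there is a program $e$ which does the following, for $n=N,N+1,\dots$ in turn. It computes the number $b_n$ of Lemma \ref{causal} from $e$ and its previous output. If $(a_{n-k}-b_n)/2$ is a positive integer, it selects that many words of length $n$. Otherwise it stops for good.

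The resulting selection is admissible, and $x_j$ does not change after stage $j$. So Lemma \ref{causal} gives $\#(W_n\cap H_e)=a_{n-k}$ for every stage $n$ which is completed.

Suppose that the program stops at stage $n$. Then $x_j=0$ for $j\ge n$, and the series of $H_e$ agrees with $R$ in degrees less than $n$. Its coefficient of $z^n$ is $b_n$. This is even, since $\Gamma_K$ is torsion-free, and it is less than $a_{n-k}$ by Lemma \ref{positive}. So the program does not stop at stage $n$, a contradiction. Hence $H_e<\Gamma_K$ has series $R$, and Proposition \ref{convex} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{stable} and \ref{rates}}

\begin{proof}[Proof of Theorem \ref{stable}]
Assume (ii). The coefficients of a rational series with integer coefficients are computable. To list the elements of $H*H'$ of length $n$, enumerate the subgroup until the known number of them have appeared. This decides membership in $H*H'$, and hence in $H=(H*H')\cap G$.

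Assume (i). Use the notation of Section 4, with $a_n=2^{n+1}$ and $\lambda=2$, so that $R$ is rational. Form $G_K$ from a fixed generating set of $G$, with all letters long. Let $h_0$ be the relative growth series of $H$ in $G_K$. Its coefficients are computable, and $h_0=1+O(\lambda^{-0.9N})$ on $|z|\le\lambda^{-0.9}$ for large $N$. Put $\Phi=2(1-1/h_0)$. Then $\Phi$ has computable even coefficients, $\Phi(0)=0$, and $\Phi=O(\lambda^{-0.9N})$ on the same disc.

Let $h$ be the series of $H_e$, for a program $e$ making an admissible selection. Let $g$ be the series of $H*H*H_e$ in $G_K*G_K*\Gamma_K$, with the union of the generating sets. The normal form in a free product gives $1/g=2/h_0+1/h-2$, that is,
\[
g=\frac h{1-\Phi h}=h+\Phi h^2+\Phi^2h^3+\cdots .
\]
The series $h$ is bounded on $|\lambda z|\le\lambda^{-1/40}$, so $g$ converges there. On the part of $\mathcal A$ in this disc, substitution shows that $g$ satisfies (\ref{formula}) with $\alpha,\beta,\gamma$ replaced by
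\[
\frac\alpha{1-\Phi\alpha},\qquad\frac\beta{(1-\Phi\alpha)^2},\qquad\gamma+\frac{\Phi\beta}{1-\Phi\alpha}.
\]
These functions are holomorphic on $\mathcal A$, real on the real axis, and satisfy (\ref{bounds}). Nothing else was used in the proof of Lemma \ref{positive}, so that lemma holds with $g$ in place of $h$.

The coefficient of $z^n$ in $g-h$ is even and non-negative, and it vanishes for $n<N$. It can be computed from $\Phi$ and the coefficients of $h$ in degrees less than $n$. So Lemma \ref{causal} also holds for $g$. The proof of Theorem \ref{main}(ii) now gives a program $e$ for which $g=R$. Since $G_K$ is the free product of $G$ and a free group, (ii) holds with $H'=H*H_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Let $H$ be a finitely generated subgroup of a hyperbolic group. If $H$ is elementary then $\lambda_H=1$. Otherwise, Coornaert's upper bound for orbit growth \cite[Sections 5 and 6]{coor}, which does not require quasiconvexity, gives an integer $C'$ with $\#\{g\in H:|g|\le n\}\le C'\lambda_H^n$ for all $n$. Therefore
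\[
\lambda_H=\sup_{n\ge1}\Big(\frac{\#\{g\in H:|g|\le n\}}{C'}\Big)^{1/n}.
\]
We can enumerate the elements of $H$ together with their lengths, so $\lambda_H$ is lower semicomputable.

Conversely, an infinite cyclic subgroup has growth rate $1$. Let $\lambda>1$ be lower semicomputable, and choose a prime $p\ge\lambda^{20}$. Take $N$ so large that Proposition \ref{mobius} applies and $2\sum_{n\ge N}n^{-2}\le c_0$. For $n\ge N$, let $x_n$ be the number of positive integers $i<\lambda^n/n^2$. The set of such pairs $(n,i)$ is recursively enumerable, so this admissible selection is made by some program $e$.

Since $x(1/\lambda)\le c_0$, the relative growth series of $H_e$ in $\Gamma_K$ converges at $1/\lambda$. Thus $\lambda_{H_e}\le\lambda$. On the other hand, Lemma \ref{glue}(i) gives $\#(W_n\cap H_e)\ge2x_n\ge2\lambda^n/n^2-2$. Hence $\lambda_{H_e}=\lambda$, and $H_e$ is free of finite rank by Proposition \ref{convex}.
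\end{proof}

\end{document}
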